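# The Gaussian Channel with Noisy Feedback: Achieving Capacity with Polylogarithmic Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** With noiseless feedback, the Schalkwijk–Kailath scheme reaches the capacity of the Gaussian channel using a handful of registers. We show that small memory remains sufficient under any amount of feedback noise, provided that the receiver may code over the feedback link. For all positive forward and feedback signal-to-noise ratios, we construct an $N$-round scheme with polynomially small error probability whose rate is within $\mathrm{polylog}(N)/N$ of capacity. Each terminal stores $\mathrm{polylog}(N)$ bits and performs on average $O((\log\log N)^2)$ scalar operations per round. We also prove a converse. If feedback is absent, or is noisy and uncoded, then a gap to capacity and an error probability of at most $\delta$ require $\Omega(\min\{\delta^{-2},N\})$ bits of receiver memory. An arbitrarily weak active feedback link therefore reduces the memory needed to approach capacity exponentially, whereas a passive link of any finite quality does not.

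## I. Introduction

Noiseless feedback makes it easy to reach capacity. On the additive white Gaussian noise (AWGN) channel, the Schalkwijk–Kailath (S-K) scheme [1] does so with a scalar recursion. There are also simple schemes for discrete channels [2], [3]. Feedback noise destroys the S-K scheme, and linear schemes in general [4].

Ben-Yishai and Shayevitz [5], [6] asked whether this simplicity can survive noisy feedback. Their modulo version of S-K comes close to capacity at a fixed error probability when the feedback channel is much better than the forward one. It has an error floor, however, and its gap to capacity cannot be made to vanish. They suggested that simplicity may be incompatible with achieving capacity in the usual sense. Other work on noisy feedback improves error exponents, for a single bit [7] or with the help of long block codes [6], [8].

We study this question by counting both operations and memory. Operation counts alone say little about the value of feedback: on symmetric discrete channels, pruned polar codes reach a gap $\delta$ with $O(\log\log(1/\delta))$ operations per bit and no feedback [9]. Those codes store a block of length polynomial in $1/\delta$, while S-K stores a few numbers. We prove that active noisy feedback needs only polylogarithmic memory (Theorem 1), and that passive noisy feedback needs as much memory as a block code (Theorem 2).

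The construction rests on four observations.

1. The S-K recursion can run indefinitely as a nearly lossless stream of large digits. Each forward symbol then needs $O(\log N)$ reliable feedback bits. A weak feedback link can support this on a $1/\mathrm{polylog}(N)$ fraction of the rounds.
2. A polar block of length $\mathrm{polylog}(N)$ leaves only a $1/\mathrm{polylog}(N)$ fraction of its bits unpolarized. The receiver can request these bits through the stream.
3. An answer need not waste a digit. The receiver reports its posterior for the requested bit, and the digit alphabet is split in that proportion. The part containing the digit gives the answer, and the position within that part carries new message bits.
4. The amount of information delivered by a block is then random. Small adjustments of the stream's power cancel these fluctuations.

Several ingredients are borrowed. The stream is related to the embedding of bits in an unstable system [10]. The blocks use polarization [11], [12] with the shaping method of [13] and the discrete Gaussian inputs of [14], [15]. Observation 3 combines the interval algorithm [16] with bits-back coding [17]. Feedback was used to steer information density in [18].

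The closest earlier schemes use feedback to repair unreliable polar bits, by repetition [19] or by sending error locations in the next block under perfect feedback [20]. Here the repair is essentially lossless and works over a noisy link. This is what allows the blocks to be exponentially shorter than $1/\delta$.

Section II gives the model and Section III the building blocks. The scheme is in Section IV and the results are in Section V. Sections VI and VII contain the proofs. Sections VIII and IX discuss implementation and what remains open.

## II. Setup

Logarithms are natural. In round $i=1,\dots,N$, the forward and feedback channels are
$$Y_i=X_i+Z_i,\qquad \tilde Y_i=\tilde X_i+\tilde Z_i,$$
where all noise variables are independent $\mathcal N(0,1)$. Terminal A holds a message $W$ of $K$ uniform bits and sends $X_i=\varphi_i(W,\tilde Y^{i-1})$. Terminal B sends $\tilde X_i=\tilde\varphi_i(Y^i)$. As in [5], common randomness is allowed, and the power constraints are
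$$\sum_i\mathbb EX_i^2\le NS,\qquad \sum_i\mathbb E\tilde X_i^2\le N\tilde S .$$
The capacity is $C=\frac12\ln(1+S)$, the rate is $R=K\ln 2/N$, and the *gap* is $C-R$. A small gap is proportional to the gap in decibels used in [5]. Feedback is *passive* if $\tilde X_i=aY_i$ for a constant $a\ge0$. The case $a=0$ means no feedback.

**Memory.** Terminal A reads $W$ once, from left to right. In each round Terminal B may append any number of bits to a write-only output. An error occurs unless the final output is $W$, and $p_e$ is the probability of this event. A terminal has *memory $m$* if it carries at most $m$ bits from one round to the next.

In the converse, B may use arbitrary time-varying computations, exact channel outputs, and free access to the common randomness. In the construction, we also count workspace and stored tables as memory, and the common randomness is a sequence of fair bits read once.

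**Operations.** For a target error probability $\varepsilon\in(0,\frac12)$ and $N\ge 2$, put
$$L=\lceil\ln(N/\varepsilon)\rceil,\qquad \eta=e^{-3L}.$$
A *scalar operation* is an arithmetic operation, comparison, rounding, $\exp$, $\ln$, square root, read or write, on fixed-point words of $O(L)$ bits.

Implied constants depend only on the channel parameters. The notation $\mathrm{poly}(L)$ means a polynomial of absolute degree with such coefficients. A quantity is *negligible* if its absolute value is at most $\eta\,\mathrm{poly}(L)$. We assume that $L$ is large and that $N$ exceeds a suitable $\mathrm{poly}(L)$, since otherwise Theorem 1 holds with $K=0$. In particular, $N^2$ times a negligible quantity is less than $\varepsilon$. Samples and intermediate results are kept to an accuracy that is a sufficiently high fixed power of $\eta$.

## III. Preliminaries

### A. Feedback Packets

Terminal B sends a bit by repeating $\pm\sqrt{\tilde S}$ for $O(L)$ rounds, and A takes the majority of the received signs. By Hoeffding's inequality, the error probability is at most $\eta$. A *packet* of $O(L)$ bits thus fits in $T=\Theta(L^2)$ rounds. We choose $T-1$ to be a power of two. The scheme makes no other use of the feedback channel.

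### B. The S-K Scheme as a Digit Stream

Let $k$ be the least power of two with $k\ge6L/C$. Set $Q_0=e^{kC}\ge\eta^{-2}$ and $\Delta=Q_0^{3/2}$. The stream is divided into *frames* of $k$ forward symbols. Frame $f$ has an integer radix $Q_f\in[Q_0/3,3Q_0]$, known to both terminals, and we write $\lambda=Q_f^{1/k}$.

Terminal A holds an integer $s$, initially zero. In step $i=0,\dots,k-1$ of a frame it sends
$$X=\sqrt{\lambda^2-1}\,\xi,\qquad \xi=\lambda^i s/\Delta .$$
Terminal B feeds back the integer
$$c=\mathrm{round}\big(\Delta\lambda^{-i-2}\sqrt{\lambda^2-1}\;Y\big),$$
and A replaces $s$ by $s-c$. After the last step, A inserts a digit $d_f\in\{1,\dots,Q_f-2\}$ by replacing $s$ with $Q_fs+d_f$.

Let $c_f$ be the sum of the corrections in frame $f$. At the end of frame $f+3$, B computes, in exact integer arithmetic,
$$\hat d_f=\Big\lfloor c_{f+1}+\frac{c_{f+2}}{Q_{f+1}}+\frac{c_{f+3}}{Q_{f+1}Q_{f+2}}\Big\rfloor \bmod Q_f. \tag{1}$$
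For the analysis, let $\xi^*$ start at zero and evolve in each step by
$$\xi^*\leftarrow\lambda^{-1}\xi^*-\sqrt{1-\lambda^{-2}}\,Z. \tag{2}$$

**Lemma 1.** *Suppose that the corrections are delivered correctly. For any choice of digits, $|\xi-\xi^*|=O(\eta)$ at all times. If also $|\xi^*|\le\sqrt{6L}$ up to the end of frame $f+3$, then $\hat d_f=d_f$.*

*Proof.* Substituting $Y=X+Z$ shows that $\xi$ obeys (2) up to a perturbation. Rounding $c$ and inserting a digit each contribute $O(Q_0/\Delta)=O(\eta)$, and finite precision contributes less. Since $\lambda\ge e^{C/2}$, the perturbations sum geometrically to $O(\eta)$.

Let $s_f$ be the register at the start of frame $f$, so that $s_{f+1}=Q_f(s_f-c_f)+d_f$. Applying this identity twice, the expression inside the floor in (1) equals
$$s_{f+1}+\frac1{Q_{f+1}}\Big(d_{f+1}+\frac{d_{f+2}-(s_{f+3}-c_{f+3})}{Q_{f+2}}\Big).$$
The bound on $\xi$ at the end of frame $f+3$ gives $|s_{f+3}-c_{f+3}|=O(\sqrt{LQ_0})<Q_{f+2}$. The inner fraction therefore lies in $(-1,2)$, and the parenthesis lies in $(0,Q_{f+1})$. The floor is $s_{f+1}$, whose residue modulo $Q_f$ is $d_f$. ∎

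### C. Drawing Symbols from the Message

Extend $W$ by fair bits from the common randomness, and let $\beta=\lceil2\log_2Q_0\rceil$. Terminal A keeps integers $0\le z<\rho$. Initially $\rho=2^\beta$, and $z$ consists of the first $\beta$ message bits.

To *draw* a symbol, A partitions $\{0,\dots,\rho-1\}$ into nonempty consecutive intervals, one for each symbol. The lengths approximate the desired probabilities to within $1/\rho$. It selects the interval containing $z$, subtracts its left endpoint from $z$, and replaces $\rho$ by its length. While $\rho<2^\beta$, it then doubles $\rho$ and shifts the next message bit into $z$. The shifts can be done together.

We use only binary and uniform draws, each costing $O(1)$ operations. Write $\pi$ for the relative length of the selected interval.

**Lemma 2.** *Suppose that each partition is determined by earlier outcomes and by randomness independent of the extended message.*

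*(i) Given this information, each outcome has probability equal to the relative length of its interval.*

*(ii) Given the partitions and outcomes in order, B can output at least $\sum\log_2(1/\pi)-O(L)$ bits, using $O(L)$ memory and $O(1)$ operations per draw. The output is a prefix of the extended message, unless the bits read by A contain $5L$ consecutive zeros.*

*Proof.* By induction, $z$ is conditionally uniform on $\{0,\dots,\rho-1\}$, and the unread bits are independent and fair. This proves (i).

After $\ell$ bits have been read, $\rho=2^\ell\prod\pi$ and $2^\beta\le\rho<2^{\beta+1}$. In particular $\ell\ge\sum\log_2(1/\pi)$. The integer formed by these $\ell$ bits is $\Lambda+z$, where B obtains $\Lambda$ by adding the left endpoints and applying the same shifts.

Subtracting $z<2^{\beta+1}$ from this integer can affect a bit outside the last $\beta+1+5L$ positions only if a borrow passes through $5L$ zeros. So B keeps only these last positions of $\Lambda$ and outputs the others. ∎

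### D. Discrete Gaussian PAM

Put $\alpha=S/(1+S)$ and $\tau=\sqrt{\alpha/L}$. Let $X\in\tau\mathbb Z$ have probabilities proportional to $e^{-x^2/2S}$, and let $Y=X+Z$. Let $r$ be the least integer for which $D=2^r\tau$ satisfies $D^2\ge96SL$. Then $r=O(\log L)$. Write $\bar X=X\bmod D$. The *digits* of $X$ are the $r$ binary digits of $\bar X/\tau$, least significant first.

**Lemma 3.** *(i) $S-\mathbb EX^2$ is nonnegative and negligible, $\mathbb Ee^{uX}\le e^{u^2S/2}$ for all $u$, and $\Pr(|X|>D/4)\le2\eta$.*

*(ii) If $|X|\le D/4$, then*
$$\ln\frac{P(\bar X|Y)}{P(\bar X)}\ge C+\frac{Y^2}{2(1+S)}-\frac{Z^2}2-O(\eta).$$

*(iii) The log-likelihood ratio of a digit given the lower digits, with or without an observation $Y=O(\sqrt L)$, can be computed to any fixed power of $\eta$ in $O(\log L)$ operations.*

*Proof.* Poisson summation gives
$$\Sigma_v(\mu):=\sum_{x\in\tau\mathbb Z}e^{-(x-\mu)^2/2v}=\frac{\sqrt{2\pi v}}\tau\sum_{j\in\mathbb Z}e^{-2\pi^2j^2v/\tau^2}\cos\frac{2\pi j\mu}\tau .$$
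For $v\ge\alpha$, the last sum is $1+O(e^{-19L})$, and it is largest at $\mu=0$. Now
$$\mathbb EX^2=2S^2\,\partial_v\ln\Sigma_v(0)\big|_{v=S},\qquad \mathbb Ee^{uX}=e^{u^2S/2}\,\frac{\Sigma_S(uS)}{\Sigma_S(0)}.$$
These identities and Chernoff's bound give (i).

The posterior is $P(x|y)=e^{-(x-\alpha y)^2/2\alpha}/\Sigma_\alpha(\alpha y)$. Hence
$$\ln\frac{P(X|Y)}{P(X)}=C+\frac{Y^2}{2(1+S)}-\frac{Z^2}{2}+O(\eta).$$
If $|X|\le D/4$, then $(X+jD)^2-X^2\ge j^2D^2/2$ for all integers $j$, so $P(\bar X)\le(1+O(\eta))P(X)$. Since $P(\bar X|Y)\ge P(X|Y)$, (ii) follows.

For (iii), let $\vartheta_u(x)=\sum_{j\in\mathbb Z}e^{-(x-j)^2/2u}$. Suppose that the digits below level $\ell$ form the integer $w$. The two values of digit $\ell$ have weights $\vartheta_u(x)$ and $\vartheta_u(x+\frac12)$, where
$$x=\frac{\mu-w\tau}{2^\ell\tau},\qquad u=\frac{v}{(2^\ell\tau)^2},\qquad (\mu,v)=(0,S)\ \text{ or }\ (\alpha Y,\alpha).$$
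Thus $u$ lies between $\Omega(1/L)$ and $O(L)$. Splitting a double sum according to the parity of the sum of its indices gives the classical identity
$$\vartheta_u(x)^2=\vartheta_{u/2}(0)\,\vartheta_{u/2}(x)+\vartheta_{u/2}(\tfrac12)\,\vartheta_{u/2}(x+\tfrac12).$$
So the four values at $0,\frac12,x,x+\frac12$ can be obtained from the corresponding values for $u/2$.

After $O(\log L)$ halvings, $u$ is a small constant times $1/L$. The two integers nearest to the argument then give $\vartheta_u$ with relative error $O(e^{-3/(8u)})$. We work with logarithms, which have size $O(L)$. These starting values are $O(L)$-Lipschitz in $x$, and the recursion is 1-Lipschitz in the maximum norm. Errors are therefore amplified by at most $\mathrm{poly}(L)$. ∎

### E. Polarization

Take $n$ independent copies of $(X,Y)$, with $n$ a power of two. At each of the $r$ levels, apply Arıkan's invertible binary transform to the $n$ digits. List the resulting bits, level by level, as $U_1,\dots,U_{rn}$. Define
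$$p_j(u)=\Pr(U_j=u|U^{j-1}),\qquad q_j(u)=\Pr(U_j=u|U^{j-1},Y^n),$$
and $\zeta_j=2\,\mathbb E\sqrt{q_j(0)q_j(1)}$.

We use two standard facts [11], [12]. First, at each level these probabilities can be computed in order by a network of depth $\log_2n$. The network makes $O(n\log n)$ applications of the log-likelihood updates $y\pm x$ and $\ln\frac{1+e^{x+y}}{e^x+e^y}$. Both are 1-Lipschitz in each argument, so errors are amplified by at most $\mathrm{poly}(n)$.

Second, a uniformly chosen index within a level corresponds to $\log_2n$ independent fair choices between two transformations. Each starts from two independent copies of a bit with side information. The *minus* transformation retains their XOR. The *plus* transformation retains the second bit and adds the XOR to the side information.

Call $j$ *frozen* if $\zeta_j\ge1-\eta^3$, *reliable* if $\zeta_j\le\eta^3$, and *open* otherwise. Let $\mathcal F$ and $\mathcal I$ be the sets of frozen and open indices. The next lemma is a version of known polarization estimates, cf. [21]. We include a proof because we need both ends of the range, uniformly in the source.

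**Lemma 4.** *There is an absolute constant $\kappa\ge5$ such that $n\ge L^\kappa$ implies $|\mathcal I|\le rn/L^4$.*

*Proof.* One step takes a parameter $\zeta$ to $\zeta^+$ or $\zeta^-$, where
$$\zeta^+=\zeta^2,\qquad \zeta\sqrt{2-\zeta^2}\le\zeta^-\le2\zeta-\zeta^2 .$$
The equality follows by direct substitution. For the inequalities, $\zeta^-=\mathbb E\sqrt{A_1^2+A_2^2-A_1^2A_2^2}$, where $A_1,A_2$ are independent copies of $2\sqrt{q(0)q(1)}$. This square root is convex in each variable and is at most $A_1+A_2-A_1A_2$.

Put $\phi(\zeta)=\sqrt{\zeta(1-\zeta)}$. We have $\zeta^-\ge\zeta$ and $1-(\zeta^-)^2\le(1-\zeta^2)^2$. Consequently
$$\phi(\zeta^+)+\phi(\zeta^-)\le\phi(\zeta)\Big(\sqrt{\zeta(1+\zeta)}+\sqrt{(2-\zeta)(1-\zeta^2)}\Big).$$
By Cauchy–Schwarz, the parenthesis is at most $\sqrt{4-2\zeta^2(1-\zeta)}$, which is below 2 on $(0,1)$. At both endpoints the parenthesis equals $\sqrt2$. Its maximum is therefore $2\gamma$ for an absolute $\gamma<1$, and $\mathbb E\phi\le\gamma^{m_1}$ after $m_1$ steps.

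Let $m_2=\lceil40\ln L\rceil$ and $m_1=\log_2n-m_2$. If both $\zeta$ and $1-\zeta^2$ exceed $2^{-2m_2-1}$, then $\phi(\zeta)>2^{-m_2-2}$. For large enough $\kappa$, Markov's inequality bounds the probability of this after $m_1$ steps by $2^{-m_2}$.

Otherwise, follow whichever of $y=\zeta$ and $y=1-\zeta^2$ is at most $2^{-2m_2}$. In each remaining step, one choice gives a value at most $y^2$, and the other gives at most $2y$. Consider $\log_2(1/y)$ minus the number of remaining steps. It starts at $m_2$ or more, never decreases, and at least doubles at each squaring.

There are at least $m_2/4$ squarings, except with probability $e^{-m_2/8}$. In that case the final $y$ is at most $2^{-2^{m_2/4}}\le\eta^3$. Finally, $2^{-m_2}+e^{-m_2/8}\le L^{-4}$. ∎

From now on, $n$ is the least power of two with $n\ge L^\kappa$.

## IV. The Proposed Scheme

A *slot* consists of one *stream round* followed by $T-1$ *block rounds*. During each slot, B sends one packet, containing that slot's correction $c$ and any control data. A frame occupies $k$ slots.

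An *epoch* consists of $F=n/(k(T-1))$ frames. It has $n$ block rounds and $N_0=n+Fk$ rounds in all. Since $kT=O(L^3)$ and $r=O(\log L)$, Lemma 4 gives
$$4|\mathcal I|+4\le F. \tag{3}$$
Set
$$J=\lfloor N/N_0\rfloor-2,\qquad \nu_{\max}=n(D+\sqrt{6L})^2,\qquad J_0=\lceil24L\nu_{\max}^2\rceil+2 .$$

For the block sent in epoch $t$, define
$$\nu_t=\sum_{i=1}^n\Big(\frac{Y_i^2}{2(1+S)}-\frac{(Y_i-X_i)^2}2\Big).$$
All frames of epoch $t$ use the radix $Q^{(t)}=\lceil Q_0e^{\bar x_t}\rceil$. Here $\bar x_t$ is the clipping to $[-1,1]$ of
$$x_t=-\frac1F\sum_{1\le i\le\min\{t-2,\,J-J_0\}}\frac{\nu_i}{J-1-i}. \tag{4}$$
Thus the fluctuation of block $i$ is repaid in equal parts during epochs $i+2,\dots,J$.

**(A) Initialization.** Terminal A initializes its stream and drawing registers. Both terminals know the first two radices, since $x_1=x_2=0$.

**(B) Iteration.** In each epoch $t=1,\dots,J+1$:

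- **Terminal A** builds block $t$. For $j=1,\dots,rn$, it takes $U_j$ from the common randomness if $j$ is frozen. Otherwise it draws $U_j$ from the message with probabilities $p_j$. It inverts the polar transforms to obtain $n$ residues modulo $D$.
- **Terminal A ⇒ Terminal B.** The block rounds carry the representatives of these residues in $[-D/2,D/2)$. The stream rounds follow Section III-B.
- **Terminal B**, if $t\ge2$, processes the indices of block $t-1$ in order. It knows the frozen bits, and it decides each reliable bit by the larger value of $q_j$. At an open index it makes a request and waits for the answer.
- **Terminal B ⇒ Terminal A.** Suppose that $j$ is the $g$-th open index. The last packet of the epoch's frame $4g$ carries $\theta=\mathrm{round}(Q^{(t)}q_j(0))$, clipped to $[1,Q^{(t)}-3]$.
- **Terminal A** draws that frame's digit uniformly from $\{1,\dots,\theta\}$ if $U_j=0$, and from $\{\theta+1,\dots,Q^{(t)}-2\}$ if $U_j=1$. Terminal B obtains the digit, and hence $U_j$, at the end of frame $4g+3$. In frames without a request, A draws the digit uniformly from the whole digit alphabet.
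- **Terminal B ⇒ Terminal A.** By (3), B finishes block $t-1$ before the last frame starts. It computes $\nu_{t-1}$ and sends $Q^{(t+1)}$ in the epoch's last packet.

**(C) Decoding.** At the end of epoch $t\ge2$, B knows every outcome drawn in epoch $t-1$. It reconstructs the partitions using the same finite-precision calculations as A, and applies Lemma 2. It stops writing after $K$ bits. Terminal A is silent after epoch $J+1$.

All registers saturate at their word limits. Received control values are clipped to their legal ranges, and transmitted and sampled amplitudes are clipped at $O(\sqrt L)$. These limits are chosen so that they are inactive on the good event of Section VI.

## V. Main Results

**Theorem 1.** *Fix any $S,\tilde S>0$. For every $N\ge2$ and $\varepsilon\in(0,\frac12)$, the scheme of Section IV meets both power constraints and attains*
$$p_e\le\varepsilon,\qquad R\ge C-\frac{\mathrm{poly}(L)}N,\qquad L=\lceil\ln(N/\varepsilon)\rceil .$$
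*Each terminal uses $\mathrm{poly}(L)$ bits of memory and $O(N\log^2L)$ scalar operations in total.*

**Theorem 2.** *Fix $S>0$ and a passive feedback gain $a\in[0,\infty)$. There is a constant $c_0=c_0(S,a)>0$ with the following property. If an $N$-round scheme has $R\ge C-\delta$ and $p_e\le\delta$, then the memory of Terminal B satisfies*
$$m\ge c_0\min\{\delta^{-2},N\}-1/c_0 .$$
*Terminal A may have unlimited memory, and both terminals may have unlimited computing power.*

**Corollary 1 (Exponential separation).** *Let $N\ge\delta^{-2}$ be polynomial in $1/\delta$, and require both the gap and the error probability to be at most $\delta$. As $\delta\to0$, active feedback at any fixed positive signal-to-noise ratio needs only $\mathrm{polylog}(1/\delta)$ bits of memory. Passive feedback at any fixed finite signal-to-noise ratio needs $\Omega(\delta^{-2})$ bits.*

*Remark 1.* Theorem 1 has no error floor and does not require $\tilde S>S$. Up to logarithmic factors, it recovers the $1/N$ decay of the S-K gap that motivated [5].

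*Remark 2.* Theorem 2 depends on the presence of feedback noise. With noiseless passive feedback, both terminals can compute the corrections $c$ from $Y$. Running the stream in every round, with radix $\lfloor Q_0\rfloor$, then gives gap $O(L/N)$ with $O(L)$ memory.

## VI. Proof of Theorem 1

The transmitted blocks are not exactly independent discrete Gaussian vectors, because of frozen bits and rounding. As in [5], we compare the system with a coupled one whose distribution is easier to handle.

### A. The Coupled System

By Lemma 2(i), we may generate the successive draws from independent uniform variates that are independent of the channel noise. We generate the shared frozen bits in the same way.

The *coupled system* takes the variates that produce each block and applies them to the exact probabilities $p_j$, at frozen and non-frozen indices alike. It completes each residue $\bar X$ to a point $X$ using the conditional law and fresh randomness. It sees the same channel noise.

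The coupled blocks are therefore independent, have the law of Section III-E, and are independent of the stream noise. In this section $\nu_t$ and $x_t$ refer to these blocks. The coupled radices are those that B's finite-precision calculation would produce from them, and $\xi^*$ is defined by (2) with these radices. Given the radices, each $\xi^*$ is a centered Gaussian variable of variance at most one.

Let $\mathcal G$ be the event that all of the following hold.

1. Every packet is delivered correctly, and the bits read by A contain no $5L$ consecutive zeros.
2. The actual and coupled bits $U_j$ agree in every block, and all coupled block inputs satisfy $|X|\le D/4$.
3. All forward noise samples and all values of $\xi^*$ have absolute value at most $\sqrt{6L}$.
4. In every coupled block, $p_j(U_j)\ge\eta$ and $q_j(U_j)\ge\eta$ for all $j$. At reliable indices, $q_j(U_j)\ge2/3$. At frozen indices, both $p_j(U_j)$ and $q_j(U_j)$ are within $\eta$ of $1/2$.
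5. $|x_t|\le1$ for every $t$.

**Lemma 5.** *$\Pr(\mathcal G^c)\le N\eta\,\mathrm{poly}(L)$.*

*Proof.* Items 1 and 3 follow from union bounds, since A reads at most $N\,\mathrm{poly}(L)$ bits and $2^{-5L}\le\eta$.

For item 4, the events $p_j(U_j)<\eta$ and $q_j(U_j)<\eta$ each have probability at most $2\eta$. If $q_j(u)<2/3$, then $q_j(u)\le\sqrt{2q_j(0)q_j(1)}$. Thus $\Pr(q_j(U_j)<2/3)\le\sqrt2\,\zeta_j$.

At a frozen index, the inequality $\sqrt{1-y^2}\le1-y^2/2$ gives
$$\mathbb E(2q_j(0)-1)^2\le2(1-\zeta_j)\le2\eta^3 .$$
The same bound holds for $p_j(0)=\mathbb E[q_j(0)|U^{j-1}]$. Markov's inequality completes item 4.

For item 2, the probability that the first disagreement in a block occurs at a given frozen index is at most $\mathbb E|p_j(0)-\frac12|\le\eta$. At any other index it is $O(\eta^2)$, the error from computing $p_j$ and rounding the intervals. Lemma 3(i) handles the amplitudes.

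For item 5, Lemma 3(i) shows that $\mathbb E\nu_t$ is negligible and $\mathbb E\nu_t^2=O(n)$. Under items 2 and 3 we have $|\nu_t|\le\nu_{\max}$. Replace each $\nu_i$ in (4) by $\nu_i\mathbf 1\{|\nu_i|\le\nu_{\max}\}$. By Cauchy–Schwarz, these independent variables have means of size at most $\sqrt\eta\,\mathrm{poly}(L)$, so the modified $x_t$ has mean $o(1)$. Also
$$\sum_{i\le J-J_0}(J-1-i)^{-2}\le\frac1{J_0-2}.$$
By Hoeffding's inequality, the modified $x_t$ deviates from its mean by more than $1/2$ with probability at most $2e^{-(J_0-2)/(8\nu_{\max}^2)}\le2\eta$. ∎

On $\mathcal G$, induction over the frames shows that B decodes correctly. Lemma 1 gives the digits, and these give the open bits. Item 4 gives the reliable bits, because $q_j$ is computed to within $\eta^2$. The actual radices therefore remain equal to the coupled ones. By Lemma 2, every bit that B outputs is correct.

### B. Calculation of the Rate

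We bound $\sum\ln(1/\pi)$ over the draws of epochs $1,\dots,J$, on the event $\mathcal G$. Up to $O(\eta)$ per draw:

- a non-frozen bit contributes at least $\ln(1/p_j(U_j))$;
- a digit without a request contributes at least $\ln Q^{(t)}$;
- a digit answering index $j$ contributes at least $\ln Q^{(t)}+\ln q_j(U_j)$.

For the last bound, the digit is drawn from a set of size at least $Q^{(t)}(q_j(U_j)-O(\eta^2))$, and $q_j(U_j)\ge\eta$.

Assign the term $\ln q_j(U_j)$ to the block containing index $j$. For $t\le J-1$, the contribution of block $t$ is then, up to negligible terms, at least
$$\sum_{j\notin\mathcal F}\ln\frac1{p_j(U_j)}+\sum_{j\in\mathcal I}\ln q_j(U_j)\ \ge\ \sum_{j=1}^{rn}\ln\frac{q_j(U_j)}{p_j(U_j)}-O(rn\eta).$$
Here we used $\ln q_j\le0$ at reliable indices and item 4 at frozen indices. Since the polar transforms are invertible, the chain rule shows that the last sum equals
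$$\sum_{i=1}^n\ln\frac{P(\bar X_i|Y_i)}{P(\bar X_i)}.$$
By Lemma 3(ii), this is at least $nC+\nu_t-O(n\eta)$. Block $J$ contributes a nonnegative amount.

Next, $\ln Q^{(t)}=kC+x_t+O(\eta)$, and (4) gives
$$F\sum_{t=1}^Jx_t=-\sum_{i\le J-J_0}\nu_i .$$
All but the last $J_0$ fluctuations cancel, so
$$\sum\ln\frac1\pi\ \ge\ JFkC+(J-1)nC-J_0\nu_{\max}-1\ \ge\ NC-4N_0C-J_0\nu_{\max}-1 .$$
The quantities $N_0$, $J_0$ and $\nu_{\max}$ are all $\mathrm{poly}(L)$. By Lemma 2, we may take $K\ln2=NC-\mathrm{poly}(L)$ and have all $K$ bits delivered on $\mathcal G$. Lemma 5 gives $p_e\le\varepsilon$.

### C. Calculation of the Power

The feedback constraint holds in every round. The forward energy spent on $\mathcal G^c$ has expectation at most $O(NL)\Pr(\mathcal G^c)=o(1)$.

On $\mathcal G$, a block symbol equals the coupled symbol up to rounding. The coupled symbol has expected energy at most $S$. By Lemma 1, a stream symbol has energy at most $(\lambda^2-1)(\xi^*)^2$ plus a negligible term. The expectation of this product is at most $\mathbb E(\lambda^2-1)$.

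The coupled radix satisfies $\lambda^2=(1+S)e^{2\bar x_t/k}+O(\eta)$ whenever the amplitude bounds in items 2 and 3 hold for the blocks. It is bounded in all cases. We have $e^y\le1+y+y^2$ for $|y|\le1$, as well as $|\bar x_t-x_t|\le x_t^2$ and $\bar x_t^2\le x_t^2$. Hence in epoch $t$,
$$\mathbb E(\lambda^2-1)\le S+O\Big(\frac{|\mathbb Ex_t|+\mathbb Ex_t^2}k\Big)+N\eta\,\mathrm{poly}(L).$$
The mean $\mathbb Ex_t$ is negligible. By independence of the blocks,
$$\sum_{t=1}^{J+1}\operatorname{Var}x_t=O\Big(\frac n{F^2}\sum_{i\le J-J_0}\frac{J-i}{(J-1-i)^2}\Big)=O\Big(\frac{nL}{F^2}\Big).$$
Each epoch has $Fk$ stream rounds. The total expected energy in excess of $S$ per active round is thus $O(nL/F)=O(L^4)$. At least $N_0\ge L^5$ final rounds are silent, which more than pays for this excess.

### D. Memory and Operations

For each block symbol, a terminal handles $r$ digits. Each digit costs $O(\log L)$ operations for Lemma 3(iii), $O(\log n)$ for the polar network, and $O(1)$ for drawing or replaying. This gives $O(\log^2L)$ operations per symbol. The stream, the packets and the running sum (4) cost $O(1)$ per round.

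Each terminal stores the data of a bounded number of epochs, the index sets, and a bounded number of further $O(L)$-bit registers. The total is $\mathrm{poly}(L)$ bits. ∎

## VII. Proof of Theorem 2

We first show that a receiver with little memory, operating near capacity, can estimate the channel noise accurately over each short segment. This step holds for any kind of feedback. We then show that such an estimate is impossible when Terminal A cannot see part of the noise.

The notation of Sections III, IV and VI is not used here. Any private randomness can be made common, and all information quantities and estimators are conditioned on the common randomness.

Put $\mu=\min\{\delta^{-2},N\}$. We may assume that $\mu$ exceeds a large constant. Let $w=\lfloor c_1\mu\rfloor$, where $c_1\in(0,1)$ is chosen below. Divide the rounds into $J\le2N/w$ segments of length at most $w$. Bold letters with index $j$ denote vectors over segment $j$.

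Let $\sigma_j$ consist of B's memory and its output so far, truncated to $K$ bits, at the end of segment $j$. Then $\sigma_j$ is a function of $(\sigma_{j-1},\mathbf Y_j)$.

### A. Entropy Bounds

Fano's inequality gives
$$\sum_jI(W;\sigma_j|\sigma_{j-1})\ge I(W;\sigma_J)\ge N(C-\delta_1), \tag{5}$$
where $\delta_1=(1+C)\delta+1/N\le(2+C)/\sqrt\mu$. Since $I(W;\sigma_J)\le NC$, it also gives $K=O(N)$.

Write $h_0=\frac12\ln(2\pi e)$. Given $W$ and the past, each output contains fresh noise of entropy $h_0$. Thus $\sum_jh(\mathbf Y_j|W,\sigma_{j-1})\ge Nh_0$, and (5) implies
$$\sum_jh(\mathbf Y_j|\sigma_{j-1})\ge N(h_0+C-\delta_1). \tag{6}$$
The power constraint bounds the same sum above by $N(h_0+C)$. Conditioning further on $\sigma_j$ subtracts $H(\sigma_j|\sigma_{j-1})\ge I(W;\sigma_j|\sigma_{j-1})$ from term $j$. Therefore
$$\sum_jh(\mathbf Y_j|\sigma_{j-1},\sigma_j)\le N(h_0+\delta_1). \tag{7}$$

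Let $\ell_j$ be the number of bits added to the truncated output in segment $j$. If there is no error, these bits are determined by $W$, $\sigma_{j-1}$ and $\ell_j$. Hence
$$H(\sigma_j|W,\sigma_{j-1})\le(m+1)\ln2+H(\ell_j)+\mathbb E[\ell_j\mathbf 1\{\text{error}\}]\ln2 .$$
Now $H(\ell_j)\le1+\ln(1+\mathbb E\ell_j)$ and $\sum_j\ell_j\le K$. By concavity,
$$\mathcal H:=\sum_jH(\sigma_j|W,\sigma_{j-1})=O\Big(N\,\frac{m+\ln w}w+N\delta\Big). \tag{8}$$

### B. Small Memory Reveals the Noise

Let $\psi_j(\sigma_{j-1},\mathbf Y_j)=\mathbb E[\mathbf Z_j|\sigma_{j-1},\mathbf Y_j]$. Define $E_j=\|\mathbf Z_j-\psi_j\|^2$ and $\mathcal M=\sum_j\mathbb EE_j$.

**Lemma 6.** *$\mathcal M\le8\mathcal H+4N\delta_1$.*

*Proof.* For round $i$ in segment $j$, let $\mathcal B_i$ consist of $\sigma_{j-1}$, $\sigma_j$, and the channel outputs of that segment before round $i$. Put $u_i=I(Z_i;X_i,\mathcal B_i)$.

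The collection $\mathcal A_i=(W,Z^{i-1},\tilde Z^{i-1})$ is independent of $Z_i$. It determines $X_i$ and every component of $\mathcal B_i$ except $\sigma_j$. Thus
$$u_i\le I(Z_i;\sigma_j|\mathcal A_i)\le H(\sigma_j|\mathcal A_i)-H(\sigma_j|\mathcal A_{i+1}).$$
Telescoping within each segment gives $\sum_iu_i\le\mathcal H$.

Let $X_i'$ be a conditionally independent copy of $X_i$ given $(\mathcal B_i,Y_i)$. Then
$$\begin{aligned}
I(Z_i;X_i,X_i',\mathcal B_i)&=u_i+I(Y_i;X_i'|X_i,\mathcal B_i)\\
&\le u_i+I(Y_i;X_i'|\mathcal B_i)\\
&=u_i+I(Y_i;X_i|\mathcal B_i)\\
&=2u_i+h(Y_i|\mathcal B_i)-h_0\;=:\;v_i .
\end{aligned}$$
By (7) and the chain rule, $\sum_iv_i\le2\mathcal H+N\delta_1$.

Put $G_i=X_i-X_i'$. By symmetry, $Y_i-X_i'=Z_i+G_i$ has the same second moment as $Z_i$. Hence $\mathbb EG_i^2=-2\mathbb E[Z_iG_i]$.

A distribution with mean $b$ has divergence at least $b^2/2$ from $\mathcal N(0,1)$. It follows that
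$$\mathbb E\big[(\mathbb E[Z_i|G_i])^2\big]\le2I(Z_i;G_i)\le2v_i .$$
Cauchy–Schwarz now gives $\mathbb EG_i^2\le8v_i$.

The minimum mean square error (MMSE) of $X_i$ given $(\mathcal B_i,Y_i)$ is $\frac12\mathbb EG_i^2$, and it equals the MMSE of $Z_i$. Since $(\mathcal B_i,Y_i)$ is a function of $(\sigma_{j-1},\mathbf Y_j)$, summing over $i$ proves the lemma. ∎

### C. Passive Feedback Cannot Allow This

Let $\omega=1/(1+a^2)$, and decompose
$$Z_i=Z_i^\circ+Z_i',\qquad Z_i^\circ=\mathbb E[Z_i\,|\,aZ_i+\tilde Z_i].$$
The two parts have variances $1-\omega$ and $\omega$. By induction, $X_i$ is a function of $W$ and of the earlier variables $aZ_l+\tilde Z_l$. Consequently $\mathbf Z_j'$ is independent of $(\mathbf X_j,\mathbf Z_j^\circ,\sigma_{j-1})$.

Put $\mathbf V_j=\mathbf X_j+\mathbf Z_j^\circ$. These vectors have total expected energy at most $NP$, where $P=S+1-\omega$. For $s\in(0,1]$, let
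$$\mathbf Y_j^s=\mathbf V_j+\mathbf Z_j'/\sqrt s .$$
Define $\mathcal J(s)=\sum_jI(\mathbf V_j;\mathbf Y_j^s|\sigma_{j-1})$. Let $\mathcal N(s)$ be the sum of the MMSEs of $\mathbf V_j$ given $(\sigma_{j-1},\mathbf Y_j^s)$.

The I-MMSE identity [22] states that, for an input of finite second moment in standard Gaussian noise, the derivative of mutual information with respect to the signal-to-noise ratio is half the MMSE. Here it reads $\mathcal J'(s)=\mathcal N(s)/(2\omega)$, and $\mathcal N$ is nonincreasing. The power constraint and (6) give
$$\mathcal J(s)\le\frac N2\ln\Big(1+\frac{sP}\omega\Big),\qquad \mathcal J(1)\ge\frac N2\ln\Big(1+\frac P\omega\Big)-N\delta_1 .$$
Subtracting these bounds and using concavity of the logarithm,
$$\frac{\mathcal N(s)}N\ge\frac{\omega P}{1+S}-\frac{2\omega\delta_1}{1-s}=\omega(1-\omega)+\frac{\omega^2S}{1+S}-\frac{2\omega\delta_1}{1-s}.$$
Take $s=1-w^{-1/2}$. The last term is then at most $2\omega(2+C)\sqrt{c_1}$. Choose $c_1$ so small that
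$$\frac{\mathcal N(s)}N\ge\omega(1-\omega)+\frac{\omega^2S}{2(1+S)}. \tag{9}$$

For an upper bound, estimate $\mathbf V_j$ by $\mathbf Y_j^s-\omega\psi_j(\sigma_{j-1},\mathbf Y_j^s)$. The error is
$$\Big[\omega\mathbf Z_j^\circ-(1-\omega)\frac{\mathbf Z_j'}{\sqrt s}\Big]+\omega\Big[\psi_j(\sigma_{j-1},\mathbf Y_j^s)-(\mathbf Y_j^s-\mathbf X_j)\Big].$$
The first bracket has variance at most $\omega(1-\omega)/s$ per coordinate. The second has expected squared norm $\mathbb E[E_j\Lambda_j]$, where $\Lambda_j$ is the density of $\mathbf Z_j'/\sqrt s$ relative to that of $\mathbf Z_j'$, evaluated at $\mathbf Z_j'$.

A Gaussian integral gives, for large $w$,
$$\mathbb E\Lambda_j^4\le\big(s^2/\sqrt{4s-3}\big)^w\le e^4 .$$
Conditional Jensen gives $\mathbb EE_j^2\le16\,\mathbb E\|\mathbf Z_j\|^4\le48w^2$. By Hölder's inequality,
$$\mathbb E[E_j\Lambda_j]\le(\mathbb EE_j)^{1/2}(\mathbb EE_j^2)^{1/4}(\mathbb E\Lambda_j^4)^{1/4}\le8\sqrt{w\,\mathbb EE_j}.$$
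The sum over $j$ is at most $8\sqrt{wJ\mathcal M}\le12\sqrt{N\mathcal M}$. The triangle inequality in $L^2$ therefore yields
$$\sqrt{\mathcal N(s)/N}\le\sqrt{\omega(1-\omega)/s}+\omega\sqrt{12}\,(\mathcal M/N)^{1/4}. \tag{10}$$

For large $\mu$, $s$ is close to one. Then (9) and (10) force $\mathcal M/N\ge c_2$ for a constant $c_2(S,a)>0$. On the other hand, Lemma 6 and (8) give
$$\mathcal M/N=O\Big(\frac{m+\ln w}w+\delta_1\Big).$$
Both $(\ln w)/w$ and $\delta_1$ tend to zero as $\mu$ grows. Hence $m=\Omega(w)=\Omega(\mu)$. The term $-1/c_0$ in the statement covers bounded $\mu$. ∎

## VIII. Notes on Implementation

The index sets depend only on $S$ and $L$, and can be prepared offline. The proof of Theorem 1 needs only that indices treated as frozen or reliable satisfy the stated bounds, and that few indices remain. The proof of Lemma 4 certifies enough indices from estimates of the parameters at depth $m_1$ with accuracy $1/\mathrm{poly}(L)$. Such estimates can be obtained by simulation, so exponentially small probabilities never have to be estimated.

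The scheme has a fixed length, but it reads and writes the message at a slightly irregular pace. A source or sink that insists on a fixed pace would need an external buffer, which is not counted as memory. Theorem 2 allows the receiver the same freedom, so the comparison in Corollary 1 is within one model.

The power adjustments (4) use the fact that the forward constraint holds in expectation, as in [1], [5]. The feedback link needs only binary signalling and hard decisions. The powers of $L$ in the proof are large and have not been optimized. The result is asymptotic, and we make no claim of practical advantage over [5] at short block lengths.

## IX. Discussion

Measured by memory, the question of [5] has different answers for the two kinds of noisy feedback. Passive feedback leaves part of the noise hidden from the transmitter, and this forces the receiver to store about $\delta^{-2}$ bits. Active feedback of any positive quality removes this requirement. It does so with vanishing error probability and with a gap of order $1/N$ up to logarithmic factors.

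One part of that question remains open. Our operation count is $O((\log\log N)^2)$ per round, whereas S-K uses a constant number of operations. We do not know whether a constant number of operations on $O(\log N)$-bit words can suffice at a fixed feedback signal-to-noise ratio. Nor do we know whether the memory can be reduced from $\mathrm{polylog}(N)$ to the $O(\log N)$ bits that suffice with noiseless feedback.

## References

[1] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," and J. P. M. Schalkwijk, "Part II," *IEEE Trans. Inf. Theory*, 1966.

[2] M. Horstein, "Sequential transmission using noiseless feedback," *IEEE Trans. Inf. Theory*, 1963.

[3] J. M. Ooi and G. W. Wornell, "Fast iterative coding techniques for feedback channels," *IEEE Trans. Inf. Theory*, 1998.

[4] Y.-H. Kim, A. Lapidoth and T. Weissman, "The Gaussian channel with noisy feedback," *Proc. ISIT*, 2007.

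[5] A. Ben-Yishai and O. Shayevitz, "The Gaussian channel with noisy feedback: Near-capacity performance via simple interaction," arXiv:1407.8022.

[6] A. Ben-Yishai and O. Shayevitz, "Interactive schemes for the AWGN channel with noisy feedback," arXiv:1509.03085.

[7] Y.-H. Kim, A. Lapidoth and T. Weissman, "Error exponents for the Gaussian channel with active noisy feedback," arXiv:0909.4203.

[8] Z. Chance and D. J. Love, "Concatenated coding for the AWGN channel with noisy feedback," *IEEE Trans. Inf. Theory*, 2011.

[9] H.-P. Wang and I. Duursma, "Log-logarithmic time pruned polar coding," arXiv:1905.13340.

[10] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I," *IEEE Trans. Inf. Theory*, 2006.

[11] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," arXiv:0807.3917.

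[12] E. Arıkan, "Source polarization," *Proc. ISIT*, 2010.

[13] J. Honda and H. Yamamoto, "Polar coding without alphabet extension for asymmetric models," *IEEE Trans. Inf. Theory*, 2013.

[14] C. Ling and J.-C. Belfiore, "Achieving AWGN channel capacity with lattice Gaussian coding," *IEEE Trans. Inf. Theory*, 2014.

[15] L. Liu, Y. Yan, C. Ling and X. Wu, "Construction of capacity-achieving lattice codes: Polar lattices," arXiv:1411.0187.

[16] T. S. Han and M. Hoshi, "Interval algorithm for random number generation," *IEEE Trans. Inf. Theory*, 1997.

[17] B. J. Frey and G. E. Hinton, "Efficient stochastic source coding and an application to a Bayesian network source model," *The Computer Journal*, 1997.

[18] A. B. Wagner, N. V. Shende and Y. Altuğ, "A new method for employing feedback to improve coding performance," arXiv:1908.11428.

[19] K. Vakilinia, D. Divsalar and R. D. Wesel, "RCA analysis of the polar codes and the use of feedback to aid polarization at short blocklengths," *Proc. ISIT*, 2015.

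[20] L. Liu, Q. Cao, L. Li and B. Bai, "On polar coding with feedback," arXiv:2601.09222.

[21] V. Guruswami and P. Xia, "Polar codes: Speed of polarization and polynomial gap to capacity," arXiv:1304.4321.

[22] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
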